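# A direct proof of the Kubiś–Michalewski characterization of Valdivia compacta

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kubiś and Michalewski proved that a compact space is Valdivia if and only if it has a commutative r-skeleton. The known proofs construct retractions onto nonmetrizable subspaces and then argue by induction on a cardinal. We instead write the embedding down directly, using the colexicographic order of finite sets, and verify it by two short arguments inside metrizable subspaces. We also give a short proof of their preservation theorem for inverse sequences of simple retractions. Only elementary general topology is used.

## 1. Introduction

Spaces are Hausdorff, and maps between spaces are continuous. Let $\Sigma(\Gamma)$ be the set of points of $[0,1]^\Gamma$ with countable support. A compact space $X$ is *Valdivia* if there is an embedding $h\colon X\to[0,1]^\Gamma$ such that $h^{-1}[\Sigma(\Gamma)]$ is dense in $X$.

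### Skeletons

An *r-skeleton* on a compact space $X$, as defined in [KM], consists of the following data.

* An inverse system $(X_s,r^t_s)$ of metrizable compacta over a directed poset $S$, with limit $X$ and projections $r_s$. The system must be *σ-complete*: every countable directed $T\subseteq S$ has a supremum $u$, and $X_u$ is the limit of the system restricted to $T$.
* Maps $i^t_s\colon X_s\to X_t$ for $s\le t$, with $i^s_s=\mathrm{id}$, $r^t_si^t_s=\mathrm{id}$ and $i^u_ti^t_s=i^u_s$.

The threads $i_s(x)=(i^t_sx)_{t\ge s}$ define maps $i_s\colon X_s\to X$ with $r_si_s=\mathrm{id}$ and $i_ti^t_s=i_s$. The skeleton is *commutative* if the retractions $R_s=i_sr_s$ commute with each other.

Identify $X_s$ with $i_s[X_s]$. Since $R_sx=R_sy$ if and only if $r_sx=r_sy$, a commutative r-skeleton has the following properties.

* **(R1)** $R_s$ is a retraction of $X$ onto a metrizable subspace $X_s$, and $X_s\subseteq X_t$ whenever $s\le t$.
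* **(R2)** $R_sR_t=R_tR_s$ for all $s,t\in S$.
* **(R3)** The maps $R_s$ separate the points of $X$.
* **(R4)** Every sequence $s_0\le s_1\le\cdots$ has an upper bound $u$ such that, for all $x,y\in X$, if $R_{s_n}x=R_{s_n}y$ for every $n$, then $R_ux=R_uy$.

These properties are equally immediate from the "internal" definition used in [CGR, CCS], which requires $x=\lim_sR_sx$ and $R_{\sup s_n}x=\lim_nR_{s_n}x$.

### The theorems

The equivalence of (i) and (ii) below is [KM, Theorem 6.1]. Condition (iii) records what our proof uses.

**Theorem A.** *For a compact space $X$, the following are equivalent.*

*(i) $X$ is Valdivia.*

*(ii) $X$ has a commutative r-skeleton.*

*(iii) There is a family $(R_s)_{s\in S}$, indexed by a directed poset, that satisfies (R1)–(R4).*

*Moreover, under (iii) there is an embedding $h\colon X\to[0,1]^\Gamma$ with $h^{-1}[\Sigma(\Gamma)]=\bigcup_sX_s$.*

The other principal result of that paper is the preservation theorem [KM, Theorem 4.2]. A map $r\colon Y\to Z$ of compact spaces is a *simple retraction* if:

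* it has a continuous right inverse;
* there is a map $g\colon Y\to[0,1]^\omega$ such that $y\mapsto(r(y),g(y))$ is injective;
* the image of every nonempty open set contains a nonempty $G_\delta$ set.

**Theorem B.** *Let $X$ be the limit of a continuous well-ordered inverse sequence $(X_\alpha)$ of compact spaces. If $X_0$ is Valdivia and every bonding map $X_{\alpha+1}\to X_\alpha$ is a simple retraction, then $X$ is Valdivia.*

### Previous proofs

The hard implication in Theorem A is (ii)⇒(i).

* **Kubiś and Michalewski** [KM, §§5–6] prove a factorization lemma using elementary submodels, and use it to construct limit retractions onto nonmetrizable subspaces. They then prove a strengthened statement by induction on the weight. The inductive step contains a second transfinite construction.
* **Casarrubias-Segura, García-Ferreira and Rojas-Hernández** [CGR, §2] give the simplest proof that I know, including the last assertion of Theorem A. They use a closing-off argument to prove that $\bigcup_sX_s$ is countably tight. They then construct a retraction $r_A$ for every subset $A$ of this union, together with a commutative skeleton on its range. After these five preliminary statements (2.1–2.5), they argue by induction on the density (2.6).
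* **Correa, Cúth and Somaglia** [CCS, Theorem D] refine the theorem. Their proof is based on that of [CGR], and again uses limit retractions and induction.

### What is new

The contribution of this paper is the proof in Section 2. It constructs no new retractions and no skeletons on subspaces. It uses no induction on weight or density, no elementary submodels, and no factorization or tightness theorem. The embedding is the single formula (2) below. In place of the earlier machinery there is one observation: in the colexicographic well-ordering of finite sets, the predecessors of any set split into finitely many directed families.

Well-orderings with this property underlie Davies' trees [D] and Milovich's long approximation sequences [M, Lemma 2.4]; see [SS] for a survey. That idea is due to them, although we need only an explicit elementary instance. Indexing retractions monotonically by finite sets is a standard device (compare [CGR, Lemma 2.4]).

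Section 3 gives the standard closing-off proof of (i)⇒(ii), for completeness. Section 4 proves Theorem B, again with a single formula for the embedding. This replaces the coherent system of right inverses and the recursively constructed compatible embeddings of [KM]. The formula uses the familiar device of consecutive differences, which also appears in the proof of [CGR, Theorem 2.6].

## 2. From retractions to an embedding

We have already noted that (ii) implies (iii). Here we prove that (iii) implies (i), together with the last assertion of Theorem A.

**Lemma.** *The finite subsets of any set have a well-ordering $\prec$ such that, for each $F$, the family $\{G:G\prec F\}$ is the union of finitely many families that are closed under binary unions.*

*Proof.* We may assume that the set is an ordinal. For $G\ne F$, put $G\prec F$ if $\max(G\triangle F)\in F$. This is a well-ordering, since it is the usual order of the Cantor normal forms $\omega^{\alpha_1}+\dots+\omega^{\alpha_k}$ attached to the sets $\{\alpha_1>\dots>\alpha_k\}$. We have $G\prec F$ if and only if, for some $\alpha\in F$, the set $G$ omits $\alpha$ and agrees with $F$ above $\alpha$. For fixed $\alpha$, this condition is preserved by binary unions. ∎

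Assume (R1)–(R4). Each $X_s$ is compact and metrizable, hence closed and second countable. By (R1) and (R2),

$$
R_s[X_t]\subseteq X_s\cap X_t\quad\text{for all }s,t,\qquad\qquad R_sR_t=R_s\quad\text{for }s\le t. \tag{1}
$$

**The embedding.** Let $I$ be the set of finite subsets of $S$, well-ordered as in the Lemma. By recursion on $|F|$, choose for each $F\in I$ an upper bound $s(F)\in S$ of the finite set $F\cup\{s(G):G\subsetneq F\}$. Write $R_F=R_{s(F)}$ and $X_F=X_{s(F)}$. By (R3) and (1), the maps $R_F$ separate points. Put

$$
Y_F=\overline{\bigcup_{G\prec F}X_G}.
$$

Since $X_F$ is compact and metrizable, there are maps $f_{F,n}\colon X_F\to[0,1]$, $n\in\omega$, such that the sets $\{f_{F,n}>0\}$ form a base of the open subspace $X_F\setminus Y_F$ of $X_F$. (Zero functions are allowed.) Let $\Gamma=I\times\omega$, and define a map $h\colon X\to[0,1]^\Gamma$ by

$$
h(x)(F,n)=f_{F,n}(R_Fx). \tag{2}
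$$

**Step 1. If $x\in X_t$, then $h(x)$ has countable support.**

Let $A(x)=\{F\in I:R_Fx\notin Y_F\}$. This is the projection of the support of $h(x)$ to $I$, so it suffices to show that it is countable.

By (1), all the points $R_Fx$ lie in $X_t$. For each $F\in A(x)$, choose $B_F$ from a fixed countable base of $X_t$ so that $R_Fx\in B_F$ and $B_F\cap Y_F=\emptyset$. If $G\prec F$ both belong to $A(x)$, then $R_Gx\in B_G\cap Y_F$, so $B_G\ne B_F$. Hence $A(x)$ is countable.

**Step 2. The map $h$ is injective.**

Suppose that $h(x)=h(y)$ and $x\ne y$. Let $F$ be the $\prec$-least set for which the points $z=R_Fx$ and $w=R_Fy$ are distinct. No $f_{F,n}$ separates $z$ from $w$, so both lie in $Y_F$. By the minimality of $F$,

$$
R_Gz=R_FR_Gx=R_FR_Gy=R_Gw\qquad\text{for all }G\prec F. \tag{3}
$$

Closure commutes with finite unions. So the Lemma gives a family $\mathcal G$ of predecessors of $F$, closed under binary unions, with $z\in\overline{\bigcup_{G\in\mathcal G}X_G}$. Applying $R_F$, which fixes $z$, and using (1), we get

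$$
z\in\overline{\bigcup_{G\in\mathcal G}(X_F\cap X_G)}.
$$

Since $X_F$ is metrizable, $z=\lim z_n$ for some $z_n\in X_{G_n}$ with $G_n\in\mathcal G$. Replacing $G_n$ by $G_0\cup\dots\cup G_n\in\mathcal G$, we may assume that the sets $G_n$ increase.

Let $u$ be the upper bound of the sequence $(s(G_n))$ given by (R4). The closed set $X_u$ contains every $z_n$, so it contains $z$. By (3) and (R4),

$$
z=R_uz=R_uw .
$$

By symmetry, there is $v\in S$ with $w=R_vw=R_vz$. Therefore

$$
z=R_uw=R_uR_vz=R_vR_uz=R_vz=w,
$$

a contradiction.

**Conclusion.** Since $X$ is compact, $h$ is an embedding. By Step 1, it maps $D=\bigcup_sX_s$ into $\Sigma(\Gamma)$. To see that $D$ is dense, let $x\in X$ and let $y\in\overline D$ be a cluster point of the net $(R_tx)_{t\in S}$. By (1), $R_sy=R_sx$ for every $s$, so $y=x$ by (R3). Thus $X$ is Valdivia. ∎

**The last assertion of Theorem A.** Suppose that $h(x)$ has countable support. Then $A(x)$ is countable, so by directedness and (R4) there is $u\in S$ with $u\ge s(F)$ for all $F\in A(x)$. For these $F$ we have $R_FR_ux=R_Fx$.

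For every other $F$ we have $R_Fx\in Y_F$. Since $R_u[Y_F]\subseteq Y_F$ by (1), also $R_FR_ux=R_uR_Fx\in Y_F$. So the coordinates $(F,n)$ vanish at both $x$ and $R_ux$.

Thus $h(R_ux)=h(x)$, and therefore $x=R_ux\in D$. ∎

## 3. From an embedding to a skeleton

We prove (i)⇒(ii). Let $X\subseteq[0,1]^\Gamma$ be compact, with $D=X\cap\Sigma(\Gamma)$ dense in $X$. For $A\subseteq\Gamma$, let $R_Ax$ be the point that agrees with $x$ on $A$ and vanishes elsewhere.

For each finite $E\subseteq\Gamma$, choose a countable set $D_E\subseteq D$ whose projection to $[0,1]^E$ is dense in the projection of $X$. Let $S$ be the family of countable sets $A\subseteq\Gamma$ such that

$$
\operatorname{supp}d\subseteq A\qquad\text{whenever $E\subseteq A$ is finite and } d\in D_E .
$$

Order $S$ by inclusion. Adjoining the required supports $\omega$ times shows that every countable subset of $\Gamma$ lies in a member of $S$. Hence $S$ is directed and covers $\Gamma$. It is also closed under unions of countable directed subfamilies.

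Let $A\in S$ and $x\in X$. Given a finite $E\subseteq\Gamma$ and $\varepsilon>0$, take $d\in D_{E\cap A}$ within $\varepsilon$ of $x$ on $E\cap A$. Both $d$ and $R_Ax$ vanish outside $A$, so $d$ is within $\varepsilon$ of $R_Ax$ on all of $E$. Since $X$ is closed, it follows that $R_Ax\in X$.

Thus the maps $R_A$, $A\in S$, are commuting retractions of $X$. Their ranges $X_A$ increase with $A$, and are metrizable because $A$ is countable. The restrictions $R_A\colon X_B\to X_A$, for $A\subseteq B$, form an inverse system, and the inclusions are compatible right inverses.

Let $T\subseteq S$ be directed, with union $B$. The natural map $R_B[X]\to\varprojlim_{A\in T}X_A$ is clearly injective. It is also surjective: for any thread $(y_A)$, the nonempty compact sets $\{x\in X:R_Ax=y_A\}$ are directed downwards, so they have a common point. Hence it is a homeomorphism.

Taking $T$ countable shows that the system is σ-complete. Taking $T=S$ shows that its limit is $X$. We have obtained a commutative r-skeleton, and Theorem A is proved. ∎

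## 4. Proof of Theorem B

Adjoining the limit as a last term if necessary, write the sequence as $(X_\alpha)_{\alpha\le\lambda}$ with $X_\lambda=X$. For $x\in X_\beta$ and $\alpha\le\beta$, let $x_\alpha$ be the image of $x$ in $X_\alpha$.

Let $e\colon X_0\to[0,1]^\Gamma$ witness that $X_0$ is Valdivia. For each bonding map $r_\alpha\colon X_{\alpha+1}\to X_\alpha$, choose a right inverse $i_\alpha$ and a map $g_\alpha\colon X_{\alpha+1}\to[0,1]^\omega$ such that $(r_\alpha,g_\alpha)$ is injective. For $\beta\le\lambda$, define $H_\beta\colon X_\beta\to[-1,1]^{\Gamma\sqcup(\beta\times\omega)}$ by

$$
H_\beta(x)=\Bigl(e(x_0),\ \bigl(g_\alpha(x_{\alpha+1})-g_\alpha(i_\alpha x_\alpha)\bigr)_{\alpha<\beta}\Bigr).
$$

The value $H_\beta(x)$ determines $x_0$. Together with $x_\alpha$, it determines $g_\alpha(x_{\alpha+1})$, and hence $x_{\alpha+1}$. At a limit ordinal $\alpha$, the earlier coordinates determine $x_\alpha$, by continuity of the sequence. So $H_\beta$ is injective, and is therefore an embedding.

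Let $D_\beta$ be the set of $x\in X_\beta$ for which $H_\beta(x)$ has countable support. We show by induction that $D_\beta$ meets every nonempty open set $U\subseteq X_\beta$. For $\beta=0$, this holds by the choice of $e$.

*Successor case, $\beta=\alpha+1$.* There are open sets $U_n\subseteq X_\alpha$ and a point $p$ with $p\in\bigcap_nU_n\subseteq r_\alpha[U]$. Choose decreasing open neighbourhoods $V_n$ of $p$ with $\overline{V_n}\subseteq U_n$, and choose $d_n\in V_n\cap D_\alpha$. Let $d$ be a cluster point of $(d_n)$.

The support of $H_\alpha(d)$ lies in the union of the supports of the points $H_\alpha(d_n)$, so $d\in D_\alpha$. Also $d\in\bigcap_n U_n$, so $d=r_\alpha(x)$ for some $x\in U$. Since $H_\beta(x)$ extends $H_\alpha(d)$ by only countably many coordinates, $x\in D_\beta$.

*Limit case.* There are $\alpha<\beta$ and a nonempty open set $V\subseteq X_\alpha$ with $\{x\in X_\beta:x_\alpha\in V\}\subseteq U$. Take $d\in V\cap D_\alpha$. Extend it to $x\in X_\beta$ by putting $x_\alpha=d$ and $x_{\xi+1}=i_\xi x_\xi$ for $\alpha\le\xi<\beta$, using continuity of the sequence at limit ordinals. Then $H_\beta(x)$ extends $H_\alpha(d)$ by zeros, so $x\in U\cap D_\beta$.

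Thus $D_\lambda$ is dense in $X$. Finally, replace each real coordinate $a$ of $H_\lambda$ by the pair $(\max(a,0),\max(-a,0))$. This gives an embedding of $X$ into a power of $[0,1]$ under which all points of $D_\lambda$ have countable support. ∎

**Corollary** ([KM, Corollary 4.3 and the remark following it]). *A compact space of weight at most $\aleph_1$ is Valdivia if and only if it is the limit of a continuous inverse sequence of metrizable compacta whose bonding maps are retractions.*

*Proof.* Every retraction between metrizable compacta is simple, so Theorem B gives sufficiency.

For necessity, use the notation of Section 3. The set $D$ has a dense subset of size at most $\aleph_1$. After discarding the coordinates that vanish on $X$, we therefore have $|\Gamma|\le\aleph_1$. Then $\Gamma$ is the union of a continuous nondecreasing chain $(A_\alpha)_{\alpha<\omega_1}$ in $S$. By Section 3, $(X_{A_\alpha})_{\alpha<\omega_1}$ is the required sequence. ∎

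## References

[CCS] C. Correa, M. Cúth, J. Somaglia, *Characterization of (semi-)Eberlein compacta using retractional skeletons*, Studia Math. 263 (2022), 159–198. arXiv:2009.07902.

[CGR] F. Casarrubias-Segura, S. García-Ferreira, R. Rojas-Hernández, *Characterizing Corson and Valdivia compact spaces*, J. Math. Anal. Appl. 451 (2017), 1154–1164. arXiv:1607.00297.

[D] R. O. Davies, *Covering the plane with denumerably many curves*, J. London Math. Soc. 38 (1963), 433–438.

[KM] W. Kubiś, H. Michalewski, *Small Valdivia compact spaces*, Topology Appl. 153 (2006), 2560–2573. arXiv:math/0507062.

[M] D. Milovich, *On the strong Freese-Nation property*, arXiv:1412.7443.

[SS] D. T. Soukup, L. Soukup, *Infinite combinatorics plain and simple*, arXiv:1705.06195.

Statement numbers refer to the arXiv versions.
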